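# The $p^{4/3}$ threshold for inference with Hadamard sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Dobriban justified confidence intervals for sketched least squares and PCA when the number $p$ of features is fixed. For the subsampled randomized Hadamard transform (SRHT) with sketch size $m$, we expand their studentized least squares statistic throughout the range $p\log m=o(m)$. It equals a standard normal variable plus an explicit bias that is cubic in the leverage scores. Under their delocalization condition, their intervals are valid for all designs if and only if $m/p^{4/3}\to\infty$. If $m=o(p^{4/3})$, the coverage can tend to zero. A random permutation of the rows restores validity whenever $p\log m=o(m)$. A second Hadamard round does the same for arbitrary data. We also extend their PCA theorem to unbounded dimension.

## 1. Setting and previous results

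The data $X\in\mathbb R^{n\times p}$, of rank $p$, and $y\in\mathbb R^n$ are deterministic. Everything may depend on $m$, and limits are taken as $m\to\infty$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $C$ for constants.

Let $n$ be a power of two. Index the coordinates by the group $\mathbb F=\mathbb F_2^{\log_2 n}$, and let $\chi_j(k)=(-1)^{j\cdot k}$. As in [1], the SRHT is
$$S=\gamma^{-1/2}BHD,\qquad \gamma=m/n,\qquad H_{jk}=n^{-1/2}\chi_j(k).$$
Here $B$ and $D$ are independent diagonal matrices, with i.i.d. Bernoulli$(\gamma)$ entries and i.i.d. random signs respectively.

Let $\beta$ and $\hat\beta$ be the least squares solutions for $(X,y)$ and $(\tilde X,\tilde y)=(SX,Sy)$. For a contrast $c\neq0$, the intervals of [1] treat $T$ as standard normal, where
$$T=\sqrt{\frac m{1-\gamma}}\;t,\qquad t=\frac{c^\top(\hat\beta-\beta)}{|\tilde y-\tilde X\hat\beta|\,\sqrt{c^\top(\tilde X^\top\tilde X)^{-1}c}}.\tag{1}$$
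Let $a$, $e$ and $f$ be the unit vectors in the directions of $X(X^\top X)^{-1}c$, $y-X\beta$ and $X\beta$. These directions are assumed nonzero when used.

**Limit theorems.** Wang, Zhang and Dobriban [1] prove $T\Rightarrow N(0,1)$ under the following hypotheses:

- $p$ is fixed and $X$ has bounded condition number;
- $m/\log^2n\to\infty$ and $\limsup\gamma<1$;
- the largest leverage score tends to zero, or $\|e\|_\infty\to0$.

They also treat partial sketching, PCA and other sketches, always with $p$ fixed. To my knowledge this is the strongest previous limit theorem of this kind for the SRHT. The earlier results [2, 3] also fix $p$. Growing $p$ is treated in [4] for dense i.i.d. and Haar sketches, which cost more to apply than solving the original problem.

**Other results for growing $p$.** The SRHT is a subspace embedding once $m\ge C(p+\log n)\log p$ [10]. First-order limits for $p\asymp m\asymp n$ appear in [5, 6]. Building on [7], Niu et al. [8, 9] bound the bias of sketched inverses and least squares solutions. They treat leverage-corrected row sampling, with applications to the SRHT, and obtain the rate $(p/m)^{3/2}$ up to logarithms. This rate is below the standard error $m^{-1/2}$ only when $m\gg p^{3/2}$, and it does not give a limit law.

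## 2. New results

Our standing assumption for the SRHT least squares results is
$$m\to\infty,\qquad \limsup\gamma<1,\qquad p\log m=o(m).\tag{A}$$
We assume nothing about the condition number, and no upper bound on $n$.

Let $\mu_k=(X(X^\top X)^{-1}X^\top)_{kk}$ be the leverage scores. Put $\nu_k=\mu_k-p/n$ and $\hat\nu(j)=\sum_k\nu_k\chi_j(k)$. With $*$ denoting convolution on $\mathbb F$, define
$$\Theta=\frac1n\sum_j|\hat\nu(j)|^3,\qquad \Gamma(a,a')=\sum_k a_ka'_k\,(\nu*\nu*\nu)(k).$$
We have $|\hat\nu(j)|\le p$ and $|\nu|^2\le p\max_k\mu_k\le p$. Fourier inversion and Parseval's identity therefore give, for unit vectors $a,a'$,
$$|\Gamma(a,a')|\le\Theta\le p|\nu|^2\le p^2\max_k\mu_k.\tag{2}$$

For partial sketching, put $\kappa_p=(1-p/n)/(1-p/m)$, a factor known from first-order asymptotics [6]. Define
$$\check\beta=\kappa_p^{-1}(\tilde X^\top\tilde X)^{-1}X^\top y,\qquad 
T'=\sqrt{\frac m{1-\gamma}}\;\frac{c^\top(\check\beta-\beta)}{\sqrt{|\tilde X\check\beta|^2\,c^\top(\tilde X^\top\tilde X)^{-1}c+2(c^\top\check\beta)^2}}.$$

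**Theorem 1 (normal limit with explicit bias).** Assume (A).

(i) If $\min(\|a\|_\infty,\|e\|_\infty)\to0$, then there are random variables $Z\Rightarrow N(0,1)$ such that
$$T=Z-(1-\gamma)^{3/2}\frac{\Gamma(a,e)}{m^{3/2}}+o_P\Big(1+\frac{\Theta}{m^{3/2}}\Big).$$

(ii) If $\min(\|a\|_\infty,\|f\|_\infty)\to0$, then there are random variables $Z'\Rightarrow N(0,1)$ such that
$$T'=Z'+\frac{(1-\gamma)^{3/2}}{\sqrt{1+2(a\cdot f)^2}}\,\frac{\Gamma(a,f)}{m^{3/2}}+o_P\Big(1+\frac{\Theta}{m^{3/2}}\Big).$$

The delocalization hypotheses here follow from those of [1], because $\|a\|_\infty^2\le\max_k\mu_k$. For fixed $p$ the bias vanishes, and the Cramér–Wold device recovers their SRHT least squares theorem.

**Corollary 2 (validity).** Assume (A). Then $T$ and $T'$ converge to $N(0,1)$ in each of the following cases.

(a) The corresponding delocalization hypothesis holds, and $p^2\max_k\mu_k=o(m^{3/2})$. The latter condition always holds if $m/p^{4/3}\to\infty$.

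(b) The corresponding delocalization hypothesis holds, and the sketch is $S\Pi$ for an independent uniform permutation matrix $\Pi$.

(c) The sketch is $SHD'$ for an independent sign matrix $D'$. In this case the data and the contrast are arbitrary.

The estimators require at least $p$ sketched rows, so (b) and (c) are optimal up to a logarithmic factor. The sketch in (c) is the rerandomized SRHT, whose embedding properties are studied in [11].

**Theorem 3 (sharpness).** Assume (A). Let $L$ be a positive integer with $2pL\le n$, and suppose $\lambda=p^2/(Lm^{3/2})$ is bounded away from zero. Then there are $X,y,c$ with
$$X^\top X=I,\qquad \max_k\mu_k\le1/L,\qquad \|a\|_\infty+\|e\|_\infty\to0,$$
for which
$$T=Z+b_m(1+o_P(1)),$$
where $Z\Rightarrow N(0,1)$ and $b_m\asymp\lambda$ is deterministic. The coverage of the two-sided interval is then asymptotically strictly below its nominal level. It tends to zero if $\lambda\to\infty$.

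Take any $\bar\mu\in[4p/n,1]$ and set $L=\lceil1/\bar\mu\rceil$. It follows that, under (A), the intervals are valid for all delocalized data with leverage scores at most $\bar\mu$ **if and only if**
$$p^2\bar\mu=o(m^{3/2}).$$
The choice $\bar\mu=1$ gives the threshold $p^{4/3}$. If $m=o(p^{4/3})$, we may let $L\to\infty$ slowly. The coverage then tends to zero for orthonormal designs with vanishing leverage scores.

Our last result is more elementary. It removes the assumptions of fixed dimension and bounded condition number from the general reduction to quadratic forms in [1]. It applies to any sketch satisfying
$$\mathbb E\big(w^\top(S^\top S-I)w'\big)^2\le C/m\quad\text{for all unit }w,w'.\tag{V}$$
The variance formulas in [1] give (V) for the SRHT, for sparse sign embeddings including CountSketch, and for i.i.d. sketches with bounded fourth moments.

**Theorem 4 (other sketches, and PCA).** Assume (V).

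(a) If $p=o(\sqrt m)$, then $t=a^\top S^\top Se+o_P(m^{-1/2})$.

(b) Let $p$ be arbitrary. Let $(\lambda_k,v_k)$ and $(\hat\lambda_k,\hat v_k)$ be the eigenpairs of $\Sigma=X^\top X$ and $\tilde X^\top\tilde X$ in decreasing order, with $\hat v_k\cdot v_k\ge0$. Suppose that $\lambda_i/\lambda_1$ and $\min_{k\ne i}|\lambda_k-\lambda_i|/\lambda_1$ are bounded away from zero, and that $\operatorname{tr}\Sigma/\lambda_1=o(\sqrt m)$. For a unit vector $c$, put
$$u_i=Xv_i/\sqrt{\lambda_i},\qquad w=\sqrt{\lambda_i}\,X(\lambda_iI-\Sigma)^+c.$$
Then
$$\hat\lambda_i/\lambda_i=|Su_i|^2+o_P(m^{-1/2}),\qquad c\cdot(\hat v_i-v_i)=w^\top S^\top Su_i+o_P(m^{-1/2}).$$
Moreover, the plug-in estimator $\hat\omega^2$ of
$$\omega^2=|w|^2=\sum_{k\ne i}\frac{\lambda_i\lambda_k(c\cdot v_k)^2}{(\lambda_i-\lambda_k)^2}$$
satisfies $\hat\omega^2-\omega^2\to_P0$.

In particular, for the SRHT with $\limsup\gamma<1$ and $\|u_i\|_\infty\to0$,
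$$\sqrt{\frac m{3(1-\gamma)}}\,\frac{\hat\lambda_i-\lambda_i}{\hat\lambda_i}\Rightarrow N(0,1),\qquad \sqrt{\frac m{1-\gamma}}\,\frac{c\cdot(\hat v_i-v_i)}{\hat\omega}\Rightarrow N(0,1),$$
where the second limit requires $\liminf\omega>0$.

The range in (a) is optimal under (V) alone. If $X$ consists of $p\gtrsim\sqrt m$ coordinate vectors, CountSketch makes $\tilde X$ rank deficient with probability bounded away from zero, by the birthday problem. We claim no sharpness for (b), and we do not treat least squares with $p\asymp m$.

### Tools

We use three standard inequalities.

**Matrix Chernoff** [12]. If $A$ is a sum of independent positive semidefinite $d\times d$ matrices of norm at most $\tau$, and $\mathbb EA=I$, then $\mathbb P(\lambda_{\min}(A)\le1/2)\le de^{-1/(8\tau)}$.

**Efron–Stein and its moment version** [13, Theorem 2]. Let $F$ be a function of i.i.d. Bernoulli$(\gamma)$ variables $B_l$, and put $\partial_lF=F|_{B_l=1}-F|_{B_l=0}$. For $q\ge2$,
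$$\operatorname{Var}F\le\gamma\sum_l\mathbb E(\partial_lF)^2,\qquad \mathbb E|F-\mathbb EF|^q\le C_q\,\mathbb E\Big(\sum_l(B_l+\gamma)(\partial_lF)^2\Big)^{q/2}.\tag{3}$$

**Hanson–Wright** [14]. For a vector $\epsilon$ of independent signs, a square matrix $M$ and $q\ge2$,
$$\|\epsilon^\top M\epsilon-\operatorname{tr}M\|_{L^q}\le C(\sqrt q\,\|M\|_F+q\|M\|).$$

## 3. The inverse of a subsampled tight frame

This section contains the main argument. The leave-one-out and leave-two-out formulas are standard, and were applied to sketching in [7–9]. The centering in Step 3 follows the idea of the coherent potential approximation in physics. The additional ingredient is an $\ell^3$ contraction estimate for off-diagonal resolvent entries, which identifies the leading bias.

**Proposition 5.** Let $(x_j)_{j\in J}$ be vectors in $\mathbb R^d$, and let $\gamma\in(0,1)$, with $\gamma|J|\le m$ and $\gamma\sum_jx_jx_j^\top=I$. Put $Q_{jk}=x_j\cdot x_k$. Suppose $\rho>0$, $\delta\ge m^{-1}$ and $\theta\ge m^{-2}$ satisfy
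$$|Q_{jj}-\rho|\le\delta,\qquad\gamma\sum_{k\ne j}|Q_{jk}|^3\le\theta\qquad\text{for all }j.$$
With $B_j$ i.i.d. Bernoulli$(\gamma)$, define
$$\tau=\rho+\delta,\qquad\kappa=\frac{1-\rho\gamma}{1-\rho},\qquad A=\sum_jB_jx_jx_j^\top,\qquad K=\gamma^2\sum_{j\ne k}Q_{jk}^3\,x_jx_k^\top.$$

There are absolute constants $c_0,C>0$ such that the following holds if $m\ge C$ and $\tau\log m\le c_0$. The event $\mathcal G=\{A\succeq I/2\}$ has probability at least $1-1/m$. For unit vectors $u,v$, on $\mathcal G$,
$$u^\top A^{-1}v=\kappa\,u\cdot v-u^\top(A-I)v+(1-\gamma)^2u^\top Kv+\mathrm{Rem},$$
where
$$\|\mathrm{Rem}\,1_{\mathcal G}\|_{L^2}\le C\big(\delta+\sqrt\tau(\theta+N^2)\big),\qquad N^4=\gamma\sum_j\big[(u\cdot x_j)^4+(v\cdot x_j)^4\big].$$

**Proof.**

*Step 0: preliminaries.* The matrix with rows $\sqrt\gamma\,x_j^\top$ has orthonormal columns. Hence, for scalars $c_j$ and a symmetric matrix $M$,
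$$\begin{gathered}\gamma\sum_j(w\cdot x_j)^2=|w|^2,\qquad\Big|\gamma\sum_jc_jx_j\Big|^2\le\gamma\sum_jc_j^2,\\ \Big\|\gamma\sum_jc_jx_jx_j^\top\Big\|\le\max_j|c_j|,\qquad\Big\|\gamma^2\sum_{j,k}M_{jk}x_jx_k^\top\Big\|\le\max_j\gamma\sum_k|M_{jk}|.\end{gathered}\tag{4}$$
In particular $\gamma\sum_k|Q_{jk}|^3\le\tau^2$, so we may assume $\theta\le\tau^2$. Also $\|K\|\le\theta$, $d\le m$, $N\ge m^{-1/4}$ and $\kappa=1+O(\tau)$.

Let $G=(A+m^{-1}I)^{-1}$. Define $G_j$ in the same way with $B_j$ set to zero, and $G_{jk}$ with both $B_j$ and $B_k$ set to zero. All these matrices have norm at most $m$, and at most $4$ on $\mathcal G$.

By matrix Chernoff, a small enough $c_0$ makes $\mathbb P(\mathcal G^c)$ smaller than any prescribed power of $1/m$. Every sum estimated below has weights $\gamma$ or $B_l$ and summands bounded by a fixed power of $m$. Also $\mathbb E(\sum_l B_l)^q\le C_qm^q$. Thus $\mathcal G^c$ contributes $O(m^{-100})$ to each such expectation. These contributions are absorbed by the stated errors, and we omit them.

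Put
$$R_{jk}=x_j^\top Gx_k,\qquad h_j=x_j^\top G_jx_j\ge0,\qquad b=\|\mathbb EG-\kappa I\|.$$
A priori $b\le C$. The Sherman–Morrison formula gives
$$Gx_l=\frac{G_lx_l}{1+B_lh_l},\qquad\partial_lG=-\frac{(1+B_lh_l)^2}{1+h_l}\,Gx_lx_l^\top G.\tag{5}$$
On $\mathcal G$, the fraction in the second formula is $1+O(\tau)$.

*Step 1: a contraction estimate.* We consider two cases together:

- $w$ is a fixed unit vector and $J'=J$;
- $w=x_i$ and $J'=J\setminus\{i\}$.

Put $\xi_j=w\cdot x_j$ and $\zeta_j=w^\top Gx_j$. For $q\in\{3,4\}$, use the norm $[\zeta]_q=(\gamma\sum_{j\in J'}\mathbb E|\zeta_j|^q)^{1/q}$. We claim that
$$[\zeta-\xi]_q\le C\big(\sqrt\tau\,[\xi]_q+b|w|\big).\tag{6}$$

On $\mathcal G$, formula (5) gives $|\partial_l\zeta_j|\le C|\zeta_l||R_{lj}|$. Also, on $\mathcal G$,
$$\sum_l(B_l+\gamma)R_{lj}^2=x_j^\top G(A+I)Gx_j\le C\tau.\tag{7}$$
Hölder's inequality therefore gives
$$\Big(\sum_{l\in J'}(B_l+\gamma)\zeta_l^2R_{lj}^2\Big)^{q/2}\le(C\tau)^{q/2-1}\sum_{l\in J'}(B_l+\gamma)|\zeta_l|^qR_{lj}^2.$$
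Sum over $j$ with weight $\gamma$ and use (7) again. The result is at most $(C\tau)^{q/2}\sum_{l\in J'}(B_l+\gamma)|\zeta_l|^q$.

By (5), $|\zeta_l|$ is nonincreasing in $B_l$, so $\mathbb E[B_l|\zeta_l|^q]\le\gamma\mathbb E|\zeta_l|^q$. In the second case, the remaining index $l=i$ satisfies $|\partial_i\zeta_j|\le CR_{ii}|R_{ij}|\le C\tau|\zeta_j|$. So in both cases (3) yields
$$[\zeta-\mathbb E\zeta]_q\le C\sqrt\tau\,[\zeta]_q.$$
By (4) and $|x_j|\le1$, we also have $[\mathbb E\zeta-\xi]_q\le|\kappa-1|[\xi]_q+b|w|$. Add these two bounds, use $[\zeta]_q\le[\xi]_q+[\zeta-\xi]_q$, and absorb the last term into the left side. This proves (6).

Write $\theta'=\theta+b^3$. Apply (6) with $w=x_i$ and $q=3$, and then Hölder's inequality. For every $i$ this gives
$$\gamma\sum_{j\ne i}\mathbb E|R_{ij}|^3\le C\theta',\qquad\gamma\sum_{j\ne i}\mathbb E|R_{ij}^3-Q_{ij}^3|\le C\sqrt\tau\,\theta'.\tag{8}$$

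*Step 2: the diagonal entries.* For $j\ne k$, abbreviate
$$\alpha=x_j^\top G_{jk}x_j,\qquad\alpha'=x_k^\top G_{jk}x_k,\qquad r=x_j^\top G_{jk}x_k.$$
These are independent of $(B_j,B_k)$, satisfy $r^2\le\alpha\alpha'$, and are $O(\tau)$ on $\mathcal G$. Sherman–Morrison gives
$$h_j=\alpha-\frac{B_kr^2}{1+\alpha'},\qquad R_{jk}=\frac r{(1+B_jh_j)(1+B_k\alpha')}=\frac r{(1+B_j\alpha)(1+B_k\alpha')-B_jB_kr^2}.\tag{9}$$
Thus $r=(1+O(\tau))R_{jk}$ on $\mathcal G$, and $|\partial_kh_j|\le r^2$. By (3) and (8), $\operatorname{Var}h_j\le C\tau\theta'$.

Let $h_*=\rho/(1-\rho)$ and $g_1(h)=(1-\gamma)h+\gamma h/(1+h)$. Then $g_1(h_*)=\kappa\rho$. Averaging over $B_j$ gives
$$\mathbb Eg_1(h_j)=\mathbb ER_{jj}=\kappa\rho+O(\delta+\tau b).$$
We have $|g_1''|\le2$ on $[0,\infty)$ and $g_1'\ge1/4$ on $[0,1]$. Both $h_*$ and $\mathbb Eh_j$ lie in $[0,1]$. Consequently
$$|\mathbb Eh_j-h_*|+\mathbb E(h_j-h_*)^2\le C\eta,\qquad\eta:=\delta+\tau b+\tau\theta'.\tag{10}$$

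*Step 3: the mean.* Put $s=1/\kappa$, $V_j=B_j-\gamma s$ and $\Delta=A-sI=\sum_jV_jx_jx_j^\top$. Since $\Delta=G^{-1}-(s+m^{-1})I$,
$$s^2\,\mathbb EG+(1-2s)I+O(1/m)=\mathbb E[\Delta G\Delta]=\sum_{j,k}\mathbb E[V_jV_kR_{jk}]\,x_jx_k^\top.\tag{11}$$
Matrix error terms here and below are in operator norm. We will use the identities
$$1-\gamma s=\frac{1-\gamma}{1-\rho\gamma},\qquad1-s=\rho(1-\gamma s).$$

For the diagonal terms of (11), $\mathbb E[V_j^2R_{jj}]=\gamma\,\mathbb Eg_2(h_j)$, where
$$g_2(h)=(1-\gamma s)^2\frac h{1+h}+\gamma(1-\gamma)s^2h,\qquad g_2(h_*)=1-s.$$
The first two derivatives of $g_2$ are bounded on $[0,\infty)$. By (10) and (4), the diagonal terms sum to $(1-s)I+O(\eta)$.

For the off-diagonal terms, define for $h\ge 0$
$$\psi(h)=\gamma^{-1}\,\mathbb E\frac{V_j}{1+B_jh}=\frac{1-\gamma s}{1+h}-(1-\gamma)s.$$
Then $\psi(h_*)=0$ and $|\psi'|\le1$. Let $P=(1+\alpha)(1+\alpha')$. By (9),
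$$R_{jk}=\frac r{(1+B_j\alpha)(1+B_k\alpha')}+\frac{B_jB_kr^3}{P(P-r^2)}.$$
Averaging over $B_j$ and $B_k$ gives the exact identity
$$\gamma^{-2}\,\mathbb E[V_jV_kR_{jk}]=\mathbb E\Big[r\,\psi(\alpha)\psi(\alpha')+\frac{(1-\gamma s)^2r^3}{P(P-r^2)}\Big].\tag{12}$$

On $\mathcal G$, the second term in the bracket equals $(1-\gamma)^2R_{jk}^3+O(\tau|R_{jk}|^3)$.

For the first term, put $\varphi_j=(1+B_jh_j)\psi(h_j)$. On $\mathcal G$, all the values of $\psi$ that occur are $O(\tau)$. Moreover $|h_j-\alpha|\le r^2$ and $|h_k-\alpha'|\le r^2$. Hence (9) gives
$$\varphi_jR_{jk}\varphi_k=r\,\psi(h_j)\psi(h_k)\,\frac{1+B_kh_k}{1+B_k\alpha'}=r\,\psi(\alpha)\psi(\alpha')+O(\tau|R_{jk}|^3).$$
By (8), identity (12) becomes
$$\gamma^{-2}\,\mathbb E[V_jV_kR_{jk}]=\mathbb E[\varphi_jR_{jk}\varphi_k]+(1-\gamma)^2Q_{jk}^3+M_{jk},\tag{13}$$
where $M$ is symmetric and $\gamma\sum_{k\ne j}|M_{jk}|\le C\sqrt\tau\,\theta'$.

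The first term of (13) factorizes when summed. With $\Phi=\gamma\sum_j\varphi_jx_jx_j^\top$,
$$\gamma^2\sum_{j\ne k}\varphi_jR_{jk}\varphi_k\,x_jx_k^\top=\Phi G\Phi-\gamma^2\sum_j\varphi_j^2R_{jj}\,x_jx_j^\top.$$
By (4), $|\Phi w|^2\le\gamma\sum_j\varphi_j^2(w\cdot x_j)^2$ for every $w$. So on $\mathcal G$, both matrices on the right lie between $0$ and $C\gamma\sum_j\varphi_j^2x_jx_j^\top$. By (10), their expectations have norm at most $C\max_j\mathbb E\varphi_j^2\le C\eta$.

Insert these estimates into (11), bound the contribution of $M$ by (4), and divide by $s^2=1+O(\tau)$. This gives
$$\mathbb EG=\kappa I+(1-\gamma)^2K+O\big(\delta+\tau b+\sqrt\tau(\theta+b^3)\big).$$
Since $b\le C$, it follows that $b\le C(\delta+\theta)+C\sqrt\tau\,b$. Therefore
$$b\le C(\delta+\theta)\le C\tau,\qquad\mathbb EG=\kappa I+(1-\gamma)^2K+O(\delta+\sqrt\tau\,\theta).\tag{14}$$

*Step 4: the fluctuations.* Let $F=u^\top(G+A)v$. Let $(\xi,\zeta)$ and $(\xi',\zeta')$ be the arrays of Step 1 for $w=u$ and $w=v$. On $\mathcal G$, formula (5) gives
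$$\partial_lF=\xi_l\xi'_l-(1+O(\tau))\zeta_l\zeta'_l.$$
By (3), Hölder's inequality, and (6) with $q=4$,
$$\sqrt{\operatorname{Var}F}\le C(\sqrt\tau N+b)(N+b)\le C\sqrt\tau\,(N^2+b).$$
The last step uses $bN\le\sqrt\tau N^2+b^2/\sqrt\tau$ and $b\le C\tau$.

Finally,
$$u^\top Gv=u^\top(\mathbb EG)v-u^\top(A-I)v+(F-\mathbb EF),$$
and $\|G-A^{-1}\|\le4/m\le4\delta$ on $\mathcal G$. Together with (14), this proves the proposition. ∎

## 4. Application to the SRHT

Let $U$ be an orthonormal basis of the range of $X$. Let $W$ be either $U$ or $(U,e)$, and let $d\in\{p,p+1\}$ be its number of columns. In this section $a,a'$ denote general unit vectors.

**Proposition 6.** Assume (A), and let $A=W^\top S^\top SW$. Then $A$ is invertible with probability tending to one. For unit vectors $u,v$, with $a=Wu$ and $a'=Wv$,
$$u^\top A^{-1}v=\kappa_d\,u\cdot v-a^\top(S^\top S-I)a'+(1-\gamma)^2\frac{\Gamma(a,a')}{m^2}+o_P\Big(\frac1{\sqrt m}+\frac\Theta{m^2}\Big).$$

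**Proof.** Put $z_j=W^\top D\chi_j$. Then $n^{-1}\sum_jz_jz_j^\top=I$ and $A=m^{-1}\sum_jB_jz_jz_j^\top$. Define
$$Y_{jj}=|z_j|^2-d,\qquad Y_{jk}=z_j\cdot z_k-\hat\nu(j+k)\quad(j\ne k).$$
The product $z_j\cdot z_k$ is a quadratic form in the signs. Its matrix has Frobenius norm $\sqrt d$ and operator norm $1$. Its mean is $\sum_l(WW^\top)_{ll}\chi_{j+k}(l)$, which equals $d$ if $j=k$ and is within $1$ of $\hat\nu(j+k)$ otherwise. By Hanson–Wright,
$$\|Y_{jk}\|_{L^q}\le C(\sqrt{dq}+q).\tag{15}$$

*Removing exceptional rows.* Let $\ell=\lceil\log m\rceil$ and $\sigma=\sqrt{d\ell}+\ell$. By (A), $\sigma=o(\sqrt m)$. Let $J$ be the set of indices $j$ with
$$|Y_{jj}|\le C_1\sigma,\qquad\frac1n\sum_k|Y_{jk}|^3\le C_1\sigma^3.$$
Use (15) with $q=3\ell$, together with the inequalities of Minkowski and Markov. For a large constant $C_1$, this gives $\mathbb P(j\notin J)\le m^{-20}$ for every $j$.

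Let $F=n^{-1}\sum_{j\in J}z_jz_j^\top$. By Cauchy–Schwarz, $\mathbb E\|I-F\|\le Cdm^{-10}$. Also $\mathbb E\sum_{j\notin J}B_j\le m^{-19}$. So, with probability tending to one, $\|I-F\|\le m^{-8}$ and no index outside $J$ is sampled.

Condition on a value of $D$ with $\|I-F\|\le m^{-8}$. For $j\in J$, put $x_j=m^{-1/2}F^{-1/2}z_j$, so that $\gamma\sum_{j\in J}x_jx_j^\top=I$. Since $|z_j|^2\le m$ on $J$,
$$Q_{jk}=z_j\cdot z_k/m+O(m^{-8}),\qquad|x_j-z_j/\sqrt m|=O(m^{-8}).$$
Proposition 5 therefore applies with
$$\rho=d/m,\qquad\delta=C\sigma/m,\qquad\theta=C(\Theta+\sigma^3)/m^2,\qquad\tau\le C(d+\ell)/m=o(1/\log m).$$
For these parameters $\kappa=\kappa_d$. The matrix in Proposition 5 is $F^{-1/2}AF^{-1/2}$ with probability tending to one. Replacing it by $A$ changes the expansion by $o_P(m^{-1/2})$.

Since $\mathbb E(u\cdot z_j)^4\le3$, we have $N^2=O_P(m^{-1/2})$. Both $\delta$ and $\sigma^3/m^2$ are $o(m^{-1/2})$. Thus the remainder is $o_P(m^{-1/2}+\Theta/m^2)$.

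*Evaluating $K$.* We have
$$u^\top Kv=\frac1{m^2n^2}\sum_{j\ne k\in J}(z_j\cdot z_k)^3(u\cdot z_j)(v\cdot z_k)+O(m^{-6}).$$
All fixed moments of $u\cdot z_j$ and $v\cdot z_k$ are bounded. By Hölder's inequality, restoring the indices outside $J$ costs $O(d^3m^{-12})$ in $L^1$. By (15), replacing $z_j\cdot z_k$ with $\hat\nu(j+k)$ then costs, in $L^1$, at most
$$\frac C{m^2n}\sum_i\big(\hat\nu(i)^2\sqrt d+d^{3/2}\big)\le\frac{Cd^{3/2}}{m^2}=o(m^{-1/2}).$$
Since $\hat\nu(0)=0$, we may also include the terms $j=k$. Orthogonality of the characters gives, for every $D$,
$$\frac1n\sum_j(u\cdot z_j)(v\cdot z_{j+i})=\sum_la_la'_l\chi_i(l),\qquad\frac1n\sum_i\hat\nu(i)^3\chi_i(l)=(\nu*\nu*\nu)(l).$$
Hence $u^\top Kv=\Gamma(a,a')/m^2+o_P(m^{-1/2})$. ∎

The next lemma is the quadratic-form limit theorem of [1], without the condition $m/\log^2n\to\infty$. The variance calculation is theirs.

**Lemma 7.** For unit vectors $a,a'$, the variable $\mathcal L=a^\top(S^\top S-I)a'$ satisfies $\mathbb E\mathcal L^2\le3/m$. If $\limsup\gamma<1$ and $\epsilon:=\min(\|a\|_\infty,\|a'\|_\infty)\to0$, then
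$$\sqrt{\frac m{(1-\gamma)(1+2(a\cdot a')^2)}}\;\mathcal L\Rightarrow N(0,1).$$

**Proof.** Put $\xi_j=(a^\top D\chi_j)(a'^\top D\chi_j)$, so that $\mathcal L=m^{-1}\sum_j(B_j-\gamma)\xi_j$. Given $D$, this is a sum of independent centered variables. Its variance is $(1-\gamma)\Xi/m$, where
$$\Xi=\frac1n\sum_j\xi_j^2=\sum_{k_1+k_2+k_3+k_4=0}a_{k_1}a_{k_2}a'_{k_3}a'_{k_4}D_{k_1}D_{k_2}D_{k_3}D_{k_4}.$$
If two of the four indices coincide, so do the other two. Such terms sum to $1+2(a\cdot a')^2-2\sum_ka_k^2a_k'^2\le3$.

The terms with four distinct indices have mean zero. Grouping them by their index sets bounds the variance of their sum by
$$24\sum_{k_1+k_2+k_3+k_4=0}a_{k_1}^2a_{k_2}^2a_{k_3}'^2a_{k_4}'^2\le24\epsilon^2.$$
So $\mathbb E\Xi\le3$, and $\Xi=1+2(a\cdot a')^2+o_P(1)$ when $\epsilon\to0$.

Finally, $\mathbb E|\xi_j|^3\le C$, so the conditional third absolute moments of the summands add up to $O_P(m^{-2})$. The Berry–Esseen theorem, applied conditionally on $D$, finishes the proof. ∎

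## 5. Proofs of the main results

### Proof of Theorem 1

Write $X=UM$ with $M$ invertible. Put $u_0=M^{-\top}c/|M^{-\top}c|$, so that $a=Uu_0$. Abbreviate $g_{uv}=u^\top A^{-1}v$.

(i) Take $W=(U,e)$, $u=(u_0,0)$, and let $v$ be the last coordinate vector. Put $A_0=U^\top S^\top SU$. Then
$$\hat\beta-\beta=|y-X\beta|\,M^{-1}A_0^{-1}U^\top S^\top Se.$$
Block inversion of $A$ gives
$$\frac{|\tilde y-\tilde X\hat\beta|^2}{|y-X\beta|^2}=\frac1{g_{vv}},\qquad u_0^\top A_0^{-1}U^\top S^\top Se=-\frac{g_{uv}}{g_{vv}},\qquad u_0^\top A_0^{-1}u_0=g_{uu}-\frac{g_{uv}^2}{g_{vv}}.$$
Substituting into (1) yields the exact identity
$$t=-\frac{g_{uv}}{\sqrt{g_{uu}g_{vv}-g_{uv}^2}}.\tag{16}$$
By (2), $\Theta/m^2\le p^2/m^2\to0$. Proposition 6 and the variance bound in Lemma 7 then show that the denominator tends to $1$ in probability. Apply Proposition 6 to the numerator, using $u\cdot v=0$. The claim follows with
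$$Z=\sqrt{m/(1-\gamma)}\;a^\top S^\top Se,$$
which converges to $N(0,1)$ by Lemma 7.

(ii) Take $W=U$, $u=u_0$ and $v=U^\top f$. Then $\check\beta=\kappa_p^{-1}|X\beta|M^{-1}A^{-1}v$, and therefore
$$T'=\sqrt{\frac m{1-\gamma}}\;\frac{g_{uv}-\kappa_p\,u\cdot v}{\sqrt{g_{uu}g_{vv}+2g_{uv}^2}}.$$
The squared denominator is $1+2(a\cdot f)^2+o_P(1)$. Apply Proposition 6 and Lemma 7 as before. ∎

The same formula shows why the factor $\kappa_p$ is needed. Without it, the statistic is shifted by an amount of order $(a\cdot f)\,p/\sqrt m$.

### Proof of Corollary 2

Part (a) follows from (2) and Theorem 1.

For (b) and (c), condition on $O=\Pi$ or $O=HD'$, and apply Theorem 1 to $(OX,Oy)$. This leaves $\beta$ unchanged and replaces $a,e,f$ by $Oa,Oe,Of$. By the usual subsequence argument, it suffices to check that delocalization and $\Theta=o(m^{3/2})$ hold in probability.

(b) A permutation preserves sup norms. For $j\ne0$, pair the coordinates where $\chi_j=1$ with those where $\chi_j=-1$. Independent swaps within the pairs preserve the law of $\Pi$. So the permuted $\hat\nu(j)$ is distributed as a mixture of random sign sums whose squared coefficients total at most $2|\nu|^2\le2p$. Khintchine's inequality gives $\mathbb E\Theta\le Cp^{3/2}=o(m^{3/2})$.

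(c) We have $\mathbb E\|HD'a\|_4^4\le3/n\to0$, which gives delocalization. The new leverage scores are $|U^\top D'\chi_k|^2/n$. Each has mean $p/n$ and variance at most $2p/n^2$. Thus $\mathbb E|\nu|^2\le2p/n\le2$, and (2) gives $\mathbb E\Theta\le2p=o(m^{3/2})$. ∎

### Proof of Theorem 3

Choose a subgroup $\mathbb H\subset\mathbb F$ with $pL\le|\mathbb H|<2pL$, and an element $g\notin\mathbb H$. Choose disjoint sets $I_1,\dots,I_p\subset\mathbb H$ of size $L$, and let $I$ be their union. Define the columns of $X$, the response and the contrast by
$$X_i=\frac{\sqrt3\,1_{I_i}+1_{I_i+g}}{2\sqrt L},\qquad y=\frac{-1_I+\sqrt3\,1_{I+g}}{2\sqrt{pL}},\qquad c=(1,\dots,1)^\top.$$
Then $X^\top X$ is the identity and $X^\top y=0$. Hence $e=y$, and
$$a=\frac{\sqrt3\,1_I+1_{I+g}}{2\sqrt{pL}},\qquad\mu=\frac{3\cdot1_I+1_{I+g}}{4L}.$$
The hypothesis on $\lambda$ forces $p\to\infty$, so $\|a\|_\infty$ and $\|e\|_\infty$ tend to zero.

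The functions $\nu*\nu*\nu$ and $\mu*\mu*\mu$ differ by the constant $p^3/n$. Since $a\cdot e=0$, we may use the latter to compute $\Gamma(a,e)$.

Let $\phi=1_I*1_I*1_I$, which is supported in $\mathbb H$. The threefold convolution of $\frac34\delta_0+\frac14\delta_g$ is $\frac9{16}\delta_0+\frac7{16}\delta_g$. So for $k\in I$,
$$(\mu*\mu*\mu)(k)-(\mu*\mu*\mu)(k+g)=\frac{\phi(k)}{8L^3}.$$
By Cauchy–Schwarz,
$$\sum_{k\in I}\phi(k)=\sum_{k\in\mathbb H}(1_I*1_I)(k)^2\ge\frac{|I|^4}{|\mathbb H|}\ge\frac{(pL)^3}2.$$
The product $a_ke_k$ equals $-\sqrt3/(4pL)$ on $I$ and $+\sqrt3/(4pL)$ on $I+g$. Together with (2), this gives
$$\frac{\sqrt3}{64}\,\frac{p^2}L\le-\Gamma(a,e)\le\Theta\le\frac{p^2}L.$$
Theorem 1(i) now gives the stated expansion, with $b_m=-(1-\gamma)^{3/2}\Gamma(a,e)/m^{3/2}\asymp\lambda$.

Along any subsequence with $b_m\to b\in(0,\infty]$, and for any $z>0$, the probability $\mathbb P(|T|\le z)$ tends to $\mathbb P(|N(0,1)+b|\le z)$. This is strictly less than $\mathbb P(|N(0,1)|\le z)$, and it is zero if $b=\infty$. ∎

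### Proof of Theorem 4

(a) Take $W,u,v$ as in the proof of Theorem 1(i), and let $E=A-I$. By (V),
$$\|E\|_F^2=O_P(p^2/m)=o_P(1),\qquad|Eu|^2+|Ev|^2=O_P(p/m).$$
The identity $A^{-1}=I-E+EA^{-1}E$ gives $g_{uv}=-a^\top S^\top Se+O_P(p/m)$. Also $g_{uu},g_{vv}\to_P1$. Now use (16), which holds for any sketch.

(b) This is a perturbation argument based on effective rank, in the spirit of [15]. Scale so that $\lambda_1=1$. Put
$$r=\operatorname{tr}\Sigma,\qquad E=\tilde X^\top\tilde X-\Sigma,\qquad\Omega=(\lambda_iI-\Sigma)^+.$$
Then $\|\Omega\|=O(1)$. Expanding in the singular vectors of $X$ and using (V) gives
$$\mathbb E\|E\|_F^2\le Cr^2/m\to0,\qquad\mathbb E|Ex|^2\le Cr|x|^2/m\quad\text{for deterministic }x.$$
By Weyl's inequality, $\Delta:=\hat\lambda_i-\lambda_i=o_P(1)$.

Write $\hat v_i=\alpha v_i+h$ with $h\perp v_i$ and $\alpha\ge0$. The eigenvalue equation gives
$$h=\alpha\,\Omega Ev_i+\Omega(E-\Delta I)h,\qquad\alpha\Delta=\alpha\,v_i^\top Ev_i+(Ev_i)\cdot h.$$
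The first equation yields $|h|=O_P(\sqrt{r/m})$, so $\alpha=1+O_P(r/m)$. The second then yields
$$\Delta=v_i^\top Ev_i+O_P(r/m).$$
In particular $\Delta=O_P(m^{-1/2})$. Pair the first equation with $c$, and use $|E\Omega c|=O_P(\sqrt{r/m})$. This gives
$$c\cdot(\hat v_i-v_i)=(\Omega c)^\top Ev_i+O_P(r/m).$$
Since $r/m=o(m^{-1/2})$ and $w\perp u_i$, these are the two stated expansions.

For the variance estimator, note that
$$\omega^2=\lambda_i\,c^\top\Omega\Sigma\Omega c,\qquad\Omega=(\lambda_iI-\Sigma+v_iv_i^\top)^{-1}-v_iv_i^\top.$$
The inverse has bounded norm, and $\lambda_i$, $\Sigma$ and $v_i$ are estimated consistently in norm. Hence $\hat\omega^2-\omega^2\to_P0$. The SRHT limits follow from Lemma 7, applied to the pairs $(u_i,u_i)$ and $(w/|w|,u_i)$. ∎
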